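\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[$L^p$ Positivity Preserving via radial mollifiers]
{$L^{p}$ Positivity Preserving via radial mollifiers: an elementary
proof of the BMS conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S. Pigola and G. Veronelli that,
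on a complete Riemannian manifold and for $1<p<\infty$, the inequality
$(-\Delta+1)u\ge0$ has no distributional $L^p$ solutions other than
non-negative ones. The case $p=2$ was conjectured by M. Braverman,
O. Milatovic and M. Shubin. We observe that a mollifier of radius $\ve$
whose kernel depends only on the distance commutes with the Laplacian up
to an error of order $\ve$ in $L^1_{loc}$. One integration by parts then
gives the theorem. No potential theory, elliptic regularity, heat kernel
or Kato inequality is used.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Basic notation}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold of
dimension $n$, without boundary. We write $\dist$ for its distance,
$B_R(x)$ for its open balls and $\dv$ for its volume measure, which is
usually omitted from integrals. The Laplacian is
$\Delta=\operatorname{div}\nabla$. On a function of two points $x,y$, a
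subscript shows the variable in which an operator acts. We set
$t_+=\max\{t,0\}$.

For $w\in L^1_{loc}(M)$, the inequality $\Delta w\ge w$ holds
\emph{in the sense of distributions} when
\begin{equation}\label{eq:distr}
\int_M w\,\Delta\psi\ \ge\ \int_M w\,\psi
\qquad\text{for all }0\le\psi\in C^\infty_c(M).
\end{equation}
By $(-\Delta+1)u\ge0$ we mean that $w=-u$ satisfies \eqref{eq:distr}.

\subsection{The BMS conjecture}

The following terminology is due to B. G\"uneysu, \cite{Gu1}.

\begin{definition}
A Riemannian manifold is $L^p$-Positivity Preserving if every
$u\in L^p(M)$ with $(-\Delta+1)u\ge0$ in the sense of distributions is
non-negative almost everywhere.
\end{definition}

In their work on essential self-adjointness, M. Braverman, O. Milatovic
and M. Shubin proposed the following, \cite[Appendix B]{BMS}.

\begin{conjecture}[BMS conjecture]
Every complete Riemannian manifold is $L^2$-Positivity Preserving.
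\end{conjecture}

The Euclidean case goes back to T. Kato, \cite{Ka}. Bounded geometry was
treated in \cite{BMS}, and various weaker curvature conditions in
\cite{Gu1,Gu2,BS,MV}. These works on manifolds follow an argument of
E.B. Davies, which needs cut-off functions with a bound on the Laplacian.
The conjecture is now a theorem, for all $1<p<\infty$, and we know of the
following proofs.
\begin{itemize}
\item The first is by S. Pigola and G. Veronelli, \cite{PV}. They use
potential theory to approximate a subsolution monotonically by smooth
subsolutions. From this they derive a Brezis--Kato inequality and the
$W^{1,2}_{loc}$ regularity of non-negative subharmonic distributions, and
they conclude with a Liouville theorem.
\item S. Pigola, D. Valtorta and G. Veronelli, \cite{PVV}, keep this
scheme, but construct the monotone approximation explicitly from the
Green function and its estimates. See also \cite{BM} for the
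approximation, and \cite{BLV} for a recent account.
\item B. G\"uneysu, S. Pigola, P. Stollmann and G. Veronelli,
\cite{GPSV}, work on a class of Dirichlet spaces. They describe
subsolutions through local heat semigroups, prove a Brezis--Kato theorem
probabilistically, deduce a regularity theorem, and apply a Liouville
theorem of K.-T. Sturm.
\end{itemize}

\subsection{Main result}

Our purpose is to give an elementary proof of the full statement.

\begin{theorem}[Pigola--Veronelli]\label{th:main}
If $(M,g)$ is complete and $1<p<\infty$, then $M$ is $L^p$-Positivity
Preserving. In particular, the BMS conjecture holds.
\end{theorem}

For smooth $u$ this follows from the cut-off argument of S.T. Yau,
\cite{Ya}, so the difficulty is one of regularity. Our starting point is
that the smooth approximations need not be monotone, and need not even be
subsolutions. If Yau's power $t^{p-1}$ is replaced by a suitable bounded
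function, the argument tolerates any error that is small in $L^1_{loc}$
(Section \ref{sec:proof}). An ordinary radial mollifier produces such an
error (Section \ref{sec:approx}). Beyond calculus and Lebesgue
integration, we use only the Hopf--Rinow theorem and the basic properties
of normal coordinates.

Several ingredients have a history. Commutator estimates for mollifiers
originate with K.O. Friedrichs, \cite{Fr}. Mollifying a distributional
inequality is the method of Kato and H. Brezis in $\rr^n$, \cite{Ka,Br},
and Friedrichs mollifiers are used on manifolds in \cite{BMS}. Averaging
over small geodesic balls is a variant of the Riemannian convolution of
R. Greene and H. Wu, see \cite{GW}, and it is classical that radial
averages commute exactly with $\Delta$ on two-point homogeneous spaces,
\cite{He}. Our final inequality \eqref{eq:final} is a weak relative of
\cite[Proposition 2.2]{BFP}, which is deduced there from the Brezis--Kato
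inequality and the regularity theorem of \cite{PV}. What we add is the
commutator estimate \eqref{eq:comm}, and the remark that it makes these
intermediate results unnecessary for Theorem \ref{th:main}.

The proof also covers the larger class of functions considered in
\cite{PV}; see Remark \ref{rem:growth}. The theorem is false for $p=1$
and for $p=\infty$; see \cite{BM}.

\section{Smooth approximation by radial mollifiers}\label{sec:approx}

Let $(M,g)$ be complete and let $\Omega\subset M$ be open and bounded. By
the Hopf--Rinow theorem, $K=\{x:\dist(x,\Omega)\le1\}$ is compact. Fix
$0\le\rho\in C^\infty(\rr)$ with $\rho=0$ on $[1,\infty)$ and
$\int_{\rr^n}\rho(|z|^2)\,\mathrm{d}z=1$. In this section, the constants
$C$ and the meaning of ``small'' depend only on $(M,g)$, $\Omega$ and
$\rho$.

We recall the standard facts that we need; see for instance \cite{Lee}.
The function
\[
\sigma(x,y)=\dist(x,y)^2
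\]
is smooth near the diagonal of $M\times M$. In normal coordinates $z$
centered at $x$ we have $\sigma(x,\cdot)=|z|^2$, the Gauss lemma
$\sum_j g^{ij}z^j=z^i$, and
\begin{equation}\label{eq:normal}
g_{ij}=\delta_{ij}+O(|z|^2),\qquad \partial_l g_{ij}=O(|z|),
\end{equation}
uniformly for $x$ in compact sets. In particular
$\vol B_\ve(x)\le C\ve^n$ for $x\in K$ and small $\ve$.

For small $\ve\in(0,1)$, $x\in\Omega$ and $w\in L^1_{loc}(M)$, define
\[
k_\ve(x,y)=\ve^{-n}\rho\big(\sigma(x,y)/\ve^{2}\big),\qquad
J_\ve w(x)=\int_M k_\ve(x,y)\,w(y)\dv(y).
\]
The kernel is non-negative and smooth on $\Omega\times M$, and
$k_\ve(x,\cdot)$ vanishes outside $B_\ve(x)\subset K$. Hence
$J_\ve w\in C^\infty(\Omega)$, and we may differentiate under the
integral sign.

\begin{theorem}\label{th:approx}
The operators $J_\ve$ have the following properties as $\ve\to0$.
\begin{enumerate}
\item[a)] If $w\in L^q_{loc}(M)$ with $1\le q<\infty$, then
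$J_\ve w\to w$ in $L^q(\Omega)$.
\item[b)] If $w\in L^1_{loc}(M)$ satisfies \eqref{eq:distr}, then there
are functions $e_\ve\ge0$ such that
\[
\Delta J_\ve w\ \ge\ J_\ve w-e_\ve\quad\text{on }\Omega,
\qquad \int_\Omega e_\ve\ \le\ C\ve\int_K|w|.
\]
\end{enumerate}
\end{theorem}

Part a) is the usual property of an approximate identity. Part b) comes
from the symmetry of the distance, through the next lemma.

\begin{lemma}\label{lem:sigma}
If $x\in\Omega$ and $\dist(x,y)$ is small, then
\[
|\nabla_x\sigma|^2=|\nabla_y\sigma|^2
\qquad\text{and}\qquad
|\Delta_x\sigma-\Delta_y\sigma|\le C\dist(x,y)^3.
\]
\end{lemma}

\begin{proof}
Write $y$ in normal coordinates $z$ centered at $x$. The Gauss lemma
gives $\nabla_y\sigma=2\sum_i z^i\partial_i$. Therefore
$|\nabla_y\sigma|^2=4\sigma$ and, by \eqref{eq:normal},
\[
\Delta_y\sigma=2n+\sum_i z^i\,\partial_i\log\det g=2n+O(\sigma),
\]
locally uniformly. Since $\sigma$ is symmetric, we also have
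$|\nabla_x\sigma|^2=4\sigma$ and $\Delta_x\sigma=2n+O(\sigma)$. This
proves the first claim, and shows that
$D=\Delta_x\sigma-\Delta_y\sigma$, which is smooth near the diagonal,
satisfies
\[
D=O(\sigma),\qquad D(y,x)=-D(x,y).
\]
For a unit tangent vector $\xi$ based at a point of $K$, put
\[
F_\xi(t)=D\big(\exp(-t\xi),\exp(t\xi)\big).
\]
Such vectors form a compact set, so there is $t_0\in(0,1)$ such that
$F_\xi(t)$ is smooth in $(\xi,t)$ for $|t|\le t_0$, with
$|F_\xi'''|\le C$. As $F_\xi(t)=O(t^2)$, we have $F_\xi(0)=F_\xi'(0)=0$.
As $F_\xi$ is odd, $F_\xi''(0)=0$ too. Taylor's formula gives
$|F_\xi(t)|\le C|t|^3$.

Finally, let $x\in\Omega$ and $0<\dist(x,y)=2t\le2t_0$. A minimizing
unit speed geodesic from $x$ to $y$ has its midpoint in $K$. If $\xi$ is
its velocity there, then $D(x,y)=F_\xi(t)$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
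Set $A_\ve w(x)=\ve^{-n}\int_{B_\ve(x)}|w|$. The volume bound, H\"older's
inequality and Fubini's theorem give
\begin{equation}\label{eq:average}
\int_\Omega(A_\ve w)^q
\le C^{q-1}\ve^{-n}\int_\Omega\Big(\int_{B_\ve(x)}|w|^q\Big)\dv(x)
\le C^{q}\int_K|w|^q.
\end{equation}

a) Since $|J_\ve w|\le CA_\ve w$, the operators
$J_\ve:L^q(K)\to L^q(\Omega)$ are uniformly bounded. By
\eqref{eq:normal} and the normalization of $\rho$, we have $J_\ve1\to1$
uniformly on $\Omega$. Hence $J_\ve w\to w$ uniformly on $\Omega$ when
$w$ is continuous on $K$. Such functions are dense in $L^q(K)$, and a)
follows.

b) By the chain rule, where $\dist(x,y)\le\ve$,
\[
\Delta_xk_\ve=\ve^{-n-4}\rho''(\sigma/\ve^2)\,|\nabla_x\sigma|^2
+\ve^{-n-2}\rho'(\sigma/\ve^2)\,\Delta_x\sigma,
\]
and likewise in $y$. Subtract the two formulas. By Lemma \ref{lem:sigma}
the terms with $\rho''$ cancel, and what is left satisfies
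\begin{equation}\label{eq:comm}
|\Delta_xk_\ve-\Delta_yk_\ve|\ \le\ C\ve^{1-n}\,
1_{\{\dist(x,y)\le\ve\}}\qquad\text{on }\Omega\times M.
\end{equation}
For each $x\in\Omega$ we may take $\psi=k_\ve(x,\cdot)$ in
\eqref{eq:distr}. Thus, integrating in $y$,
\[
\Delta J_\ve w(x)
=\int_M w\,\Delta_yk_\ve+\int_M w\,(\Delta_xk_\ve-\Delta_yk_\ve)
\ \ge\ J_\ve w(x)-C\ve A_\ve w(x).
\]
Put $e_\ve=C\ve A_\ve w$ and apply \eqref{eq:average} with $q=1$.
\end{proof}

\section{$L^p$-Positivity Preserving from integration by parts}
\label{sec:proof}

Fix $1<p<\infty$ and define
\[
h(t)=\exp(-t^{1-p})\ \text{ for }t>0,\qquad h(t)=0\ \text{ for }t\le0.
\]
This function is smooth on $\rr$, and $0\le h\le1$. For $t>0$ we have
$h'(t)=(p-1)t^{-p}h(t)>0$, so that
\begin{equation}\label{eq:h}
\frac{h(t)^2}{h'(t)}\le\frac{t^p}{p-1}.
\end{equation}

\begin{lemma}\label{lem:parts}
Let $\Omega\subset M$ be open, let $v\in C^\infty(\Omega)$, and let
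$\vp\ge0$ be Lipschitz with compact support in $\Omega$. Then
\[
\int_\Omega\vp^2h(v)\,\Delta v\ \le\
\frac1{p-1}\int_\Omega v_+^p\,|\nabla\vp|^2.
\]
\end{lemma}

\begin{proof}
Integrating by parts, we see that the left-hand side is at most
\[
\int_\Omega\Big(2\vp\,h(v)\,|\nabla v|\,|\nabla\vp|
-\vp^2h'(v)\,|\nabla v|^2\Big).
\]
The integrand vanishes where $v\le0$. Where $v>0$, completing the square
bounds it by $|\nabla\vp|^2h(v)^2/h'(v)$. Now use \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u\in L^p(M)$ satisfy $(-\Delta+1)u\ge0$, and put $w=-u$. Fix
$o\in M$ and $R>0$, write $B_R=B_R(o)$, and take
\[
\Omega=B_{3R},\qquad
\vp=\min\big\{1,\,\big(2-\dist(o,\cdot)/R\big)_+\big\}.
\]
By completeness, the Lipschitz function $\vp$ has compact support in
$\Omega$. Moreover $\vp=1$ on $B_R$, and
$|\nabla\vp|\le R^{-1}1_{B_{2R}\setminus B_R}$ almost everywhere.

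Let $w_\ve=J_\ve w$. By Theorem \ref{th:approx}\,b), we have
$w_\ve\le\Delta w_\ve+e_\ve$ on $\Omega$. Multiply by
$\vp^2h(w_\ve)\in[0,1]$, integrate, and apply Lemma \ref{lem:parts}.
Since $t\,h(t)\ge0$ for all $t$, we obtain
\[
\int_{B_R}w_\ve\,h(w_\ve)\ \le\
\frac1{(p-1)R^2}\int_{B_{2R}\setminus B_R}(w_\ve)_+^p
+\int_\Omega e_\ve.
\]
By Theorem \ref{th:approx}, as $\ve\to0$ the last term tends to zero and
$w_\ve\to w$ in $L^p(\Omega)$, hence almost everywhere along a sequence.
Fatou's lemma gives
\begin{equation}\label{eq:final}
\int_{B_R}w\,h(w)\ \le\ \frac1{(p-1)R^2}\int_{B_{2R}\setminus B_R}w_+^p.
\end{equation}
Letting $R\to\infty$, we find $\int_M w\,h(w)=0$. Since $t\,h(t)>0$ for
$t>0$, it follows that $w\le0$ almost everywhere, that is, $u\ge0$.
\end{proof}

\begin{remark}
The constants in Theorem \ref{th:approx} depend on the geometry of a
neighborhood of $B_{3R}$, and may grow arbitrarily fast with $R$. They do
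not appear in \eqref{eq:final}, because $\ve$ tends to zero while $R$ is
fixed. This is why no curvature assumption is needed.
\end{remark}

\begin{remark}\label{rem:growth}
As in \cite{PV}, the hypothesis $u\in L^p(M)$ can be weakened to
\[
u\in L^1_{loc}(M),\qquad
\int_{B_{2R}\setminus B_R}|u|^p=o(R^2)\quad\text{as }R\to\infty.
\]
Indeed, for large $R$ we then have $w\in L^p(U)$, where
$U=B_{4R}\setminus B_{R/2}$. On $B_{2R}\setminus B_R$ we have
$w_\ve=J_\ve(1_Uw)$ for small $\ve$. So Theorem \ref{th:approx}\,a) gives
$w_\ve\to w$ both in $L^p(B_{2R}\setminus B_R)$ and in $L^1(\Omega)$.
This suffices for \eqref{eq:final}, whose right-hand side still tends to
zero. Weaker growth conditions are studied in \cite{BFP}.
\end{remark}

\end{document}
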